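\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ep}{\epsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\qSchub}{\tilde{\mathfrak{S}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\title[Quantum double Schubert polynomials and kernels]{Quantum double Schubert polynomials and kernels of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lam and Shimozono, and of Anderson and Chen, that quantum double Schubert polynomials and their parabolic analogues represent the Schubert classes in the equivariant quantum cohomology of complete and partial flag varieties. The proof starts from the definition of the quantum product and rests on one bound for the support of a quantum correction. It needs neither a Chevalley rule nor the nonequivariant theorem, and it recovers Kim's presentation.
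\end{abstract}

\maketitle

\section{Introduction}

Let $X=SL_n/P$ be a variety of complete or partial flags in $\C^n$, let $T\subset GL_n$ be the diagonal torus, and let $QH^T(X)$ be the equivariant quantum cohomology ring of $X$ over $\Z$. This ring has a basis of Schubert classes. It also has a presentation by generators and relations, going back to Givental and Kim \cite{GK}, Astashkevich and Sadov \cite{AS}, and Kim \cite{Kim}. The Giambelli problem asks for each Schubert class as a polynomial in the generators.

Without the torus, the problem was solved by Fomin, Gelfand, and Postnikov \cite{FGP} for complete flags and by Ciocan-Fontanine \cite{Cio} in general. With the torus, Mihalcea \cite{Mi2} solved it for Grassmannians. Lam and Shimozono \cite{LS} and Anderson and Chen \cite{AC} then proved that the answer for complete flags is given by the quantum double Schubert polynomials of \cite{KM,CF} (Theorem~\ref{T:main}), and the answer for partial flags by parabolic analogues (Theorem~\ref{T:para}). The argument of \cite{LS} builds on the nonequivariant theory. It establishes a Chevalley--Monk rule for the polynomials in infinite rank, descends to finite rank by straightening, and applies Mihalcea's characterization of $QH^T(X)$ \cite{Mi}. The argument of \cite{AC} uses Quot schemes, an equivariant moving lemma, and universal Schubert polynomials. A third approach was pointed out by Mihalcea, Naruse, and Su \cite{MNS}: left divided differences reduce the problem to finding the class of a point. In quantum $K$-theory that class has been found using semi-infinite flag manifolds and Kato's homomorphism \cite{MaNS,AHMOX}.

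We take the third approach, and obtain the class of a point from a dimension count. Along a rational curve of degree $d$ in a Grassmannian, the moving subspace contains a fixed subspace of codimension at most $d$. This confines each quantum correction in the products we need to an explicit closed set (Lemma~\ref{L:support}). With one exception, the codimension of that set exceeds the degree of the correction, which must therefore vanish. The exception is an integral over a projective space, and it accounts for the entries $\pm q_j$ in Kim's matrix. Complete and partial flags are treated together. Apart from the existence of the quantum product, the facts that we quote are about classical cohomology.

The fixed subspace is the \emph{kernel} introduced by Buch \cite{Bu1}, and the closest earlier work is his treatment of nonequivariant partial flag varieties \cite{Bu2}. There kernels and spans are used to prove the full quantum Pieri rule, from which the Giambelli formula is deduced. The comparison of degrees with supports is familiar from the curve neighborhoods of Buch and Mihalcea \cite{BM}. The two product rules that we prove (Propositions~\ref{P:whitney} and~\ref{P:point}) are known statements; see \cite{Cio,AC,GMSXZZ}. Our contribution is their direct derivation from Lemma~\ref{L:support}.

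\section{The equivariant quantum cohomology of flag varieties}

\subsection{Notation}
Let $n_1,\dotsc,n_k$ be positive integers with sum $n$, and put $N_j=n_1+\dotsb+n_j$, with $N_0=0$. Let $X=SL_n/P$ be the variety of flags
\[
V=(0=V_0\subset V_1\subset\dotsb\subset V_k=\C^n),\qquad \dim V_j=N_j,
\]
and let $\V_j$ be its tautological bundles. Then $\dim X=\sum_{j<k}n_{j+1}N_j$. Write $W^P\subset S_n$ for the set of shortest representatives of the left cosets of $W_P=S_{n_1}\times\dotsb\times S_{n_k}$, and $w_0^P$ for its longest element.

Let $\ep_1,\dotsc,\ep_n$ be the standard basis of $\C^n$. We write $H^T$ for equivariant cohomology, graded by complex degree. Thus $S=H^T(\pt)=\Z[a_1,\dotsc,a_n]$, where $a_i=c_1^T((\C\ep_i)^\vee)$.

\subsection{Schubert bases and the quantum product}
For $w\in W^P$ let $\sigma^w\in H^T(X)$ be the class of $\overline{B_-wP/P}$, where $B_-$ is the lower triangular Borel subgroup. These classes form an $S$-basis. The class $\sigma^{w_0^P}$ is that of the single flag $F$ given by
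\[
F_j=\langle \ep_{n-N_j+1},\dotsc,\ep_n\rangle .
\]

Let $q_1,\dotsc,q_{k-1}$ be variables with $\deg q_j=n_j+n_{j+1}$. For $d\in\Z_{\ge0}^{k-1}$, let $M_d$ be the space of three-pointed genus zero stable maps to $X$ on which each $\V_j^\vee$ has degree $d_j$. It is a smooth proper Deligne--Mumford stack of dimension $\dim X+\deg q^d$ \cite{FP}, with evaluation maps $\ev_1,\ev_2,\ev_3$. The ring $QH^T(X)$ is the $S[q]$-module $H^T(X)\otimes\Z[q]$ with the product
\begin{equation}\label{E:product}
\alpha*\beta=\sum_d q^d\,(\alpha*\beta)_d,\qquad
(\alpha*\beta)_d=\ev_{3*}(\ev_1^*\alpha\cdot\ev_2^*\beta)\qquad(\alpha,\beta\in H^T(X)).
\end{equation}
This product is graded, commutative, and associative, its unit is $1$, and $(\alpha*\beta)_0$ is the cup product \cite{Kim,Mi}.

\subsection{Presentations}
Let $D$ be the $n\times n$ matrix with diagonal $x_1,\dotsc,x_n$, with $-1$ in each superdiagonal position, with $-(-1)^{n_{j+1}}q_j$ in position $(N_{j+1},N_{j-1}+1)$ for $1\le j<k$, and with zeros elsewhere. Let $D_j$ be its leading principal submatrix of size $N_j$, and set
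\[
\Delta_j(t)=\det(D_j-t\,\Id),\qquad b_j(t)=\prod_{N_{j-1}<i\le N_j}(x_i-t).
\]
Then $\Delta_0=1$ and $\Delta_1=b_1$. In $D_{j+1}-t\,\Id$ the entry involving $q_j$ has cofactor $\Delta_{j-1}$, and replacing that entry by zero leaves a block triangular matrix. Hence
\begin{equation}\label{E:rec}
\Delta_{j+1}=b_{j+1}\Delta_j-(-1)^{n_{j+1}}q_j\Delta_{j-1}\qquad(1\le j<k).
\end{equation}
In particular the coefficients of $\Delta_j(t)$ lie in $R=S[q][x]^{W_P}$.

The $S[q]$-algebra $R$ is freely generated by the elementary symmetric polynomials in the $k$ blocks of $x$ variables. So there is an $S[q]$-algebra homomorphism
\[
\kappa:R\to QH^T(X),\qquad e_p(x_{N_{j-1}+1},\dotsc,x_{N_j})\mapsto c_p^T\bigl((\V_j/\V_{j-1})^\vee\bigr).
\]
Let $J\subset R$ be the ideal generated by the coefficients of $\Delta_k(t)-\prod_{i=1}^n(a_i-t)$. Kim's presentation \cite{Kim} is the statement that $\kappa$ induces an isomorphism $R/J\cong QH^T(X)$. We do not assume it.

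\subsection{The left action}\label{SS:left}
Permutation matrices act on $X$ and normalize $T$, so $S_n$ acts on $H^T(X)$. This action permutes the $a_i$ and fixes the Chern classes of $GL_n$-equivariant bundles. We use the following classical recursion (\cite[\S6.4]{Br}; see also \cite[\S3]{MNS}, where the simple root is our $a_{i+1}-a_i$). If $w\in W^P$ and $\ell(s_iw)<\ell(w)$, then $s_iw\in W^P$ and
\begin{equation}\label{E:left}
\sigma^w-s_i\sigma^w=-(a_i-a_{i+1})\,\sigma^{s_iw}.
\end{equation}

Permutation matrices also act on each $M_d$, compatibly with the evaluation maps. By \eqref{E:product}, $S_n$ therefore acts on $QH^T(X)$ by ring automorphisms fixing the $q_j$, as observed in \cite{MNS}. Let $S_n$ act on $R$ by permuting the $a$ variables only. Then $\kappa$ commutes with $S_n$, since it does so on generators.

\section{Quantum double Schubert polynomials}

The divided differences $\partial_i=(a_i-a_{i+1})^{-1}(1-s_i)$ act on $R$ through the $a$ variables. Put $\partial_u=\partial_{i_1}\dotsm\partial_{i_r}$ for any reduced word $u=s_{i_1}\dotsm s_{i_r}$.

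\subsection{Complete flags}
Suppose that every $n_j$ is $1$, so that $D$ is tridiagonal, and let $w_0$ be the longest element of $S_n$. The quantum double Schubert polynomial of $w\in S_n$ is \cite{KM,CF}
\[
\qSchub_w(x;a)=(-1)^{\ell(ww_0)}\,\partial_{ww_0}\prod_{j=1}^{n-1}\Delta_j(a_{n-j}).
\]

\begin{theorem}[\cite{LS,AC}]\label{T:main}
For the complete flag variety, $\kappa(\qSchub_w(x;a))=\sigma^w$ for all $w\in S_n$.
\end{theorem}

\subsection{Parabolic case}
Now let the $n_j$ be arbitrary. For $w\in W^P$ and $u=w(w_0^P)^{-1}$, Lam and Shimozono define
\begin{equation}\label{E:def}
\qSchub^P_w(x;a)=(-1)^{\ell(u)}\,\partial_u\prod_{j=1}^{k-1}\ \prod_{m=n-N_{j+1}+1}^{n-N_j}\Delta_j(a_m).
\end{equation}

\begin{example}
For $(n_1,n_2,n_3)=(1,2,1)$ we have $w_0^P=4231$ and
\[
\qSchub^P_{4231}(x;a)=(x_1-a_2)(x_1-a_3)\bigl((x_1-a_1)(x_2-a_1)(x_3-a_1)-q_1\bigr).
\]
\end{example}

\begin{theorem}[\cite{LS,AC,Kim}]\label{T:para}
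For every partial flag variety, $\kappa(\qSchub^P_w(x;a))=\sigma^w$ for all $w\in W^P$. Moreover $\kappa$ induces an isomorphism of $S[q]$-algebras $R/J\cong QH^T(X)$.
\end{theorem}

Theorem~\ref{T:main} is a special case of Theorem~\ref{T:para}, which is proved in Section~\ref{S:proof}. Setting the $a_i$, the $q_j$, or both equal to zero gives the corresponding results in quantum, equivariant, and ordinary cohomology.

\section{Supports of quantum products}\label{S:support}

Since $H^T(X)$ is torsion-free, we may use rational coefficients in this section and the next. A class is \emph{supported on} a closed $T$-stable set $\Omega\subset X$ if it restricts to zero on $X\setminus\Omega$. Equivalently, it comes from the equivariant Borel--Moore homology of $\Omega$. We need two standard properties.
\begin{enumerate}
\item[(S1)] A class of degree $p$ supported on $\Omega$ is zero if $\codim\Omega>p$. It is a rational multiple of $[\Omega]_T$ if $\Omega$ is irreducible of codimension $p$.
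\item[(S2)] If $\alpha$ and $\beta$ are supported on $\Omega_1$ and $\Omega_2$, then $(\alpha*\beta)_d$ is supported on $\ev_3(\ev_1^{-1}\Omega_1\cap\ev_2^{-1}\Omega_2)$.
\end{enumerate}
The first holds because the equivariant homology of $\Omega$ vanishes above the dimension of $\Omega$, and in that dimension is spanned by classes of components. The second holds because supports intersect under cup product, and proper pushforward commutes with restriction to open sets.

\begin{lem}[{cf.\ \cite[Lemma 1]{Bu1}}]\label{L:kernel}
Let $f:C\to X$ be a genus zero stable map of degree $d$. For $1\le l<k$, the subspace $K_l=\bigcap_{V\in f(C)}V_l$ has dimension at least $N_l-d_l$.
\end{lem}

\begin{proof}
The bundle $\mathcal{Q}=f^*(\C^n/\V_l)$ has rank $n-N_l$ and degree $d_l$. It is a quotient of a trivial bundle on a curve with $H^1(\mathcal{O}_C)=0$, so $H^1(\mathcal{Q})=0$. By Riemann--Roch, $\dim H^0(\mathcal{Q})=n-N_l+d_l$. Finally, $K_l$ is the kernel of $\C^n\to H^0(\mathcal{Q})$.
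\end{proof}

For $0\le j\le k$ and $1\le m\le n$ define
\[
H_m=\langle\ep_i\mid i\ne m\rangle,\qquad
Z_{j,m}=\{V\in X\mid V_j\subset H_m\},\qquad
z_{j,m}=c^T_{N_j}(\V_j^\vee\otimes\C\ep_m).
\]
For $j<k$, the variety $Z_{j,m}$ is smooth and irreducible of codimension $N_j$. It is the zero scheme of the section $\V_j\to\C^n/H_m$, so $z_{j,m}=[Z_{j,m}]_T$. At the two extremes, $z_{0,m}=1$ and $z_{k,m}=\prod_i(a_i-a_m)=0$.

\begin{lem}\label{L:support}
Let $\gamma\in H^T(X)$ and let $(j_1,m_1),\dotsc,(j_r,m_r)$ be pairs with $1\le j_s<k$ and $1\le m_s\le n$. Let $E_l\subset\C^n$ be the intersection of the hyperplanes $H_{m_s}$ with $j_s\ge l$. Then the coefficient of $q^d$ in $z_{j_1,m_1}*\dotsm*z_{j_r,m_r}*\gamma$ is supported on
\[
\Omega_d(E)=\{V\in X\mid \dim(V_l\cap E_l)\ge N_l-d_l\text{ for }1\le l<k\}.
\]
\end{lem}

\begin{proof}
We use induction on $r$. For $r=0$ we have $\Omega_d(E)=X$. For $r>0$, let $E'_l$ be the subspaces defined by omitting the first pair. By induction and (S2), it is enough to prove the following: if $d=d'+d''$, and a stable map of degree $d''$ passes through flags $U\in Z_{j_1,m_1}$, $V'\in\Omega_{d'}(E')$, and $V$, then $V\in\Omega_d(E)$.

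Let $K_l\subset U_l\cap V'_l\cap V_l$ be as in Lemma~\ref{L:kernel}. Inside $V'_l$, the subspaces $K_l$ and $V'_l\cap E'_l$ have codimensions at most $d''_l$ and $d'_l$. Hence $\dim(K_l\cap E'_l)\ge N_l-d_l$. If $l>j_1$ then $E_l=E'_l$. If $l\le j_1$ then $E_l=E'_l\cap H_{m_1}$ and $K_l\subset U_l\subset H_{m_1}$. In both cases $K_l\cap E'_l\subset V_l\cap E_l$.
\end{proof}

\section{Two product rules}

\subsection{The quantum Whitney relation}
Put
\[
y_{j,m}=\kappa(b_j(a_m))=c^T_{n_j}\bigl((\V_j/\V_{j-1})^\vee\otimes\C\ep_m\bigr).
\]
Then $y_{1,m}=z_{1,m}$, and the cup product of $z_{j,m}$ and $y_{j+1,m}$ is $z_{j+1,m}$.

\begin{prop}\label{P:whitney}
For $1\le j<k$ and $1\le m\le n$,
\[
z_{j,m}*y_{j+1,m}=z_{j+1,m}+(-1)^{n_{j+1}}q_j\,z_{j-1,m}.
\]
\end{prop}

\begin{proof}
We omit $m$ from the notation. Let $d\ne0$, and consider $\gamma_d=(z_j*y_{j+1})_d$, which has degree $N_{j+1}-\deg q^d$.

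Suppose that $d_j=0$. Then $V_j$ is constant along each stable map of degree $d$. Since $z_j$ is pulled back from the Grassmannian of subspaces $V_j$, we have $\ev_1^*z_j=\ev_3^*z_j$. The projection formula gives $\gamma_d=z_j\cdot(1*y_{j+1})_d=0$.

Suppose that $d_j>0$. Set $d_0=0$, and let $l<j$ be the largest index with $d_l=0$. By Lemma~\ref{L:support}, $\gamma_d$ is supported on $Z_l$, which has codimension $N_l$. On the other hand,
\[
\deg q^d\ \ge\ \sum_{i=l+1}^{j}(n_i+n_{i+1})\ \ge\ N_{j+1}-N_l,
\]
and equality holds throughout only if $q^d=q_j$. By (S1), $\gamma_d=0$ unless $q^d=q_j$, and in that case $\gamma_d=c\,z_{j-1}$ for some number $c$.

It remains to find $c$, so let $q^d=q_j$. Stable maps of this degree have no automorphisms, so $M_d$ is a smooth variety. The map $\ev_1$ is smooth, because it is $GL_n$-equivariant and $X$ is homogeneous. Thus $\ev_1^{-1}(Z_j)$ is smooth and represents $\ev_1^*z_j$. It follows that $c=\int_\Phi\ev_2^*y_{j+1}$, where $\Phi$ is the fiber of $\ev_3:\ev_1^{-1}(Z_j)\to Z_{j-1}$ over a general flag $V$. This fiber is reduced by generic smoothness, and we may assume that $V_j\not\subset H$.

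A curve of degree $d$ through $V$ is obtained by moving $V_j$ in a pencil $\{U\mid K\subset U\subset L\}$, where
\[
V_{j-1}\subset K\subset V_j\subset L\subset V_{j+1},\qquad \dim K=N_j-1,\quad \dim L=N_j+1.
\]
The pencil meets $Z_j$ exactly when $K=V_j\cap H$, and it then does so only at $U=L\cap H$. So $K$ is forced, and a point of $\Phi$ amounts to a choice of $L$ and of the position $U$ of the second marked point. If $U\ne V_j$ then $L=U+V_j$. Hence $\ev_2$ maps $\Phi$ birationally onto the space $\PP(V_{j+1}/K)\cong\PP^{n_{j+1}}$ of all $U$ between $K$ and $V_{j+1}$. On this projective space $\V_{j+1}/\V_j$ is the universal quotient bundle, whose top Chern class has integral $1$. Dualizing gives $c=(-1)^{n_{j+1}}$.
\end{proof}

\subsection{The class of a point}

\begin{prop}\label{P:point}
The quantum product of the classes $z_{j,m}$, taken over all pairs with $1\le j<k$ and $n-N_{j+1}<m\le n-N_j$, equals $\sigma^{w_0^P}$.
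\end{prop}

\begin{proof}
The product has degree $\dim X$. We apply Lemma~\ref{L:support} with $\gamma=1$. Here $E_l=H_1\cap\dotsb\cap H_{n-N_l}=F_l$, so the coefficient of $q^d$ is supported on $\Omega_d(F)$. It has degree $\dim X-\deg q^d$. By (S1), it will vanish for $d\ne0$ once we show that
\begin{equation}\label{E:dim}
\dim\Omega_d(F)<\deg q^d\qquad(d\ne0).
\end{equation}

Stratify $\Omega_d(F)$ by the numbers $\delta_l=N_l-\dim(V_l\cap F_l)$. These satisfy $\delta_0=\delta_k=0$ and $0\le\delta_l\le d_l$ for $1\le l<k$. A flag in a given stratum can be built in two passes. First choose the subspaces $K_l=V_l\cap F_l$ in increasing order of $l$. Since $K_l/K_{l-1}$ has codimension $\delta_l$ in the space $F_l/K_{l-1}$ of dimension $n_l+\delta_{l-1}$, this choice has $\delta_l(n_l+\delta_{l-1}-\delta_l)$ parameters. Then choose the $V_l$ in decreasing order of $l$. Since $V_l/K_l$ has dimension $\delta_l$ and codimension $n_{l+1}$ in $V_{l+1}/K_l$, this choice has $\delta_ln_{l+1}$ parameters. So the stratum has dimension at most
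\[
\sum_{l=1}^{k-1}\delta_l(n_l+n_{l+1}+\delta_{l-1}-\delta_l)
=\deg q^\delta-\frac12\sum_{l=1}^{k}(\delta_l-\delta_{l-1})^2 .
\]
This is zero if $\delta=0$, and is less than $\deg q^\delta\le\deg q^d$ otherwise. This proves \eqref{E:dim}. (The same sum of squares appears in \cite[\S4]{Bu2}, where it is credited to Fomin.)

The coefficient of $q^0$ is the cup product. It is supported on $\Omega_0(F)=\{F\}$, so it is a multiple of $\sigma^{w_0^P}$. Its restriction to $F$ is the Euler class of $\bigoplus_{j<k}\Hom(F_j,F_{j+1}/F_j)$. As a $T$-module this is the tangent space at $F$, whose Euler class is nonzero and is also the restriction of $\sigma^{w_0^P}$. So the multiple is $1$.
\end{proof}

\begin{example}
For complete flags in $\C^3$ the product is $z_{1,2}*z_{2,1}$. The coefficients of $q_1$ and $q_2$ have degree $1$, but they are supported on the curves $\{V_2=F_2\}$ and $\{V_1=F_1\}$, which have codimension $2$. Both therefore vanish.
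\end{example}

\section{Proof of Theorem \ref{T:para}}\label{S:proof}

Comparing \eqref{E:rec} with Proposition~\ref{P:whitney} gives, by induction on $j$,
\begin{equation}\label{E:special}
\kappa(\Delta_j(a_m))=z_{j,m}\qquad(0\le j\le k,\ 1\le m\le n).
\end{equation}
By \eqref{E:def} and Proposition~\ref{P:point}, it follows that $\kappa(\qSchub^P_{w_0^P})=\sigma^{w_0^P}$.

Suppose that $\kappa(g)=\sigma^v$ and $\ell(s_iv)<\ell(v)$. Since $\kappa$ commutes with $s_i$, equation \eqref{E:left} gives
\[
(a_i-a_{i+1})\,\kappa(-\partial_ig)=s_i\sigma^v-\sigma^v=(a_i-a_{i+1})\,\sigma^{s_iv}.
\]
As $QH^T(X)$ is a free $S$-module, $\kappa(-\partial_ig)=\sigma^{s_iv}$. Now let $w\in W^P$. The element $u=w(w_0^P)^{-1}$ has length $\ell(w_0^P)-\ell(w)$. So the letters of a reduced word for $u$, applied to $w_0^P$ one at a time, lower the length at each step and end at $w$. Hence $\kappa(\qSchub^P_w)=\sigma^w$, which is the first assertion.

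For the second assertion, note that $\kappa$ is surjective by the first. The polynomial $\kappa(\Delta_k(t))-\prod_i(a_i-t)$ has degree less than $n$ in $t$, and by \eqref{E:special} it vanishes at $t=a_1,\dotsc,a_n$. Its coefficients lie in a free $S$-module, so it is zero. Thus $\kappa(J)=0$. Modulo the $a_i$ and $q_j$, the ring $R/J$ becomes $\Z[x]^{W_P}/(e_1(x),\dotsc,e_n(x))$, which is Borel's presentation of $H^*(X)$ \cite{Bo} and so is free abelian of rank $|W^P|$. By the graded Nakayama lemma, $R/J$ is spanned over $S[q]$ by $|W^P|$ elements. It surjects onto the free module $QH^T(X)$ of rank $|W^P|$, so the surjection is an isomorphism. \qed

\begin{thebibliography}{GMSXZZ}

\bibitem[AHMOX]{AHMOX} K. Amini, I. Huq-Kuruvilla, L. C. Mihalcea, D. Orr, and W. Xu, Toda-type presentations for the quantum K theory of partial flag varieties, SIGMA 21 (2025), 098.

\bibitem[AC]{AC} D. Anderson and L. Chen, Equivariant quantum Schubert polynomials, Adv. Math. 254 (2014), 300--330.

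\bibitem[AS]{AS} A. Astashkevich and V. Sadov, Quantum cohomology of partial flag manifolds $F_{n_1\dots n_k}$, Comm. Math. Phys. 170 (1995), 503--528.

\bibitem[Bo]{Bo} A. Borel, Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts, Ann. of Math. 57 (1953), 115--207.

\bibitem[Br]{Br} M. Brion, Equivariant Chow groups for torus actions, Transform. Groups 2 (1997), 225--267.

\bibitem[Bu1]{Bu1} A. S. Buch, Quantum cohomology of Grassmannians, Compositio Math. 137 (2003), 227--235.

\bibitem[Bu2]{Bu2} A. S. Buch, Quantum cohomology of partial flag manifolds, Trans. Amer. Math. Soc. 357 (2005), 443--458.

\bibitem[BM]{BM} A. S. Buch and L. C. Mihalcea, Curve neighborhoods of Schubert varieties, J. Differential Geom. 99 (2015), 255--283.

\bibitem[Cio]{Cio} I. Ciocan-Fontanine, On quantum cohomology rings of partial flag varieties, Duke Math. J. 98 (1999), 485--524.

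\bibitem[CF]{CF} I. Ciocan-Fontanine and W. Fulton, Quantum double Schubert polynomials, Appendix J in W. Fulton and P. Pragacz, Schubert varieties and degeneracy loci, Lecture Notes in Math. 1689, Springer, 1998.

\bibitem[FGP]{FGP} S. Fomin, S. Gelfand, and A. Postnikov, Quantum Schubert polynomials, J. Amer. Math. Soc. 10 (1997), 565--596.

\bibitem[FP]{FP} W. Fulton and R. Pandharipande, Notes on stable maps and quantum cohomology, Proc. Sympos. Pure Math. 62, Part 2 (1997), 45--96.

\bibitem[GK]{GK} A. Givental and B. Kim, Quantum cohomology of flag manifolds and Toda lattices, Comm. Math. Phys. 168 (1995), 609--641.

\bibitem[GMSXZZ]{GMSXZZ} W. Gu, L. C. Mihalcea, E. Sharpe, W. Xu, H. Zhang, and H. Zou, Quantum K Whitney relations for partial flag varieties, arXiv:2310.03826.

\bibitem[Kim]{Kim} B. Kim, On equivariant quantum cohomology, Internat. Math. Res. Notices (1996), no. 17, 841--851.

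\bibitem[KM]{KM} A. N. Kirillov and T. Maeno, Quantum double Schubert polynomials, quantum Schubert polynomials and Vafa--Intriligator formula, Discrete Math. 217 (2000), 191--223.

\bibitem[LS]{LS} T. Lam and M. Shimozono, Quantum double Schubert polynomials represent Schubert classes, Proc. Amer. Math. Soc. 142 (2014), 835--850; arXiv:1108.4958.

\bibitem[MaNS]{MaNS} T. Maeno, S. Naito, and D. Sagaki, A presentation of the torus-equivariant quantum $K$-theory ring of flag manifolds of type $A$, Part II: quantum double Grothendieck polynomials, Forum Math. Sigma 13 (2025).

\bibitem[Mi]{Mi} L. C. Mihalcea, On equivariant quantum cohomology of homogeneous spaces: Chevalley formulae and algorithms, Duke Math. J. 140 (2007), 321--350.

\bibitem[Mi2]{Mi2} L. C. Mihalcea, Giambelli formulae for the equivariant quantum cohomology of the Grassmannian, Trans. Amer. Math. Soc. 360 (2008), 2285--2301.

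\bibitem[MNS]{MNS} L. C. Mihalcea, H. Naruse, and C. Su, Left Demazure--Lusztig operators on equivariant (quantum) cohomology and K-theory, Int. Math. Res. Not. IMRN (2022); arXiv:2008.12670.

\end{thebibliography}

\end{document}
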